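\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Le}{\mathbb{L}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\vol}{vol}

\title{Splitting Colored Cubes with Fewer Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Alon, a $k$-colored cube in $\R^d$ can be shared fairly among $q$ thieves using $k(q-1)$ axis-aligned hyperplane cuts. Laso\'n asked for the least number $t_{d,k,q}$ of cuts that always suffices. We show that for $d\geq2$ Alon's bound is not the answer. If $q=m^d$, then $t_{d,k,q}=(k-1)(q-1)+d(m-1)$. For fixed $d,k$ and arbitrary $q$ we have $t_{d,k,q}=(k-1)(q-1)+(d+o(1))q^{1/d}$. We also prove that the threshold for the existence of a $k$-coloring of $\R^d$ with no fairly splittable cube is $(k-1)(q-1)+\Theta(q^{1/d})$ cuts. The proofs use a splitting theorem for parallel necklaces and a bound on rank in an algebraic matroid.
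\end{abstract}

\maketitle

\section{Introduction}

We study the following version of the necklace splitting problem.\smallskip

\emph{Every point of a $d$-dimensional cube has one of $k$ colors. A band of $q$ thieves may cut the cube along hyperplanes parallel to its facets and hand out the pieces in any way. How many cuts guarantee that all of them get the same amount of every color?}\smallskip

We use the terminology of \cite{LaThesis,La15}. A \emph{necklace} is an axis-aligned cube in $\R^d$ of positive volume, and a \emph{$k$-coloring} is a partition into $k$ Lebesgue measurable sets. Axis-aligned hyperplanes, called \emph{cuts}, divide a necklace into boxes, called \emph{cells}. A \emph{fair $q$-splitting of size $t$} consists of $t$ cuts and a distribution of the cells into $q$ parts, such that each part contains $1/q$ of each color.

Let $t_{d,k,q}$ be the least $t$ such that every $k$-colored $d$-dimensional necklace has a fair $q$-splitting of size at most $t$. Let $u_{d,k,q}$ be the least $t$ such that in every $k$-coloring of $\R^d$ \emph{some} necklace has such a splitting. Clearly $u_{d,k,q}\leq t_{d,k,q}$.

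The case $d=1$, $q=2$ goes back to Goldberg and West \cite{GoWe85}. The general upper bound comes from the following theorem, in which a measure is \emph{continuous} if it has no atoms.

\begin{theorem}[Alon, \cite{Al87}]\label{Alon}
For any $k$ finite continuous measures on $[0,1]$ there are at most $k(q-1)$ cuts and a distribution of the resulting intervals into $q$ parts on which each of the measures takes equal values.
\end{theorem}

Projecting a cube onto an edge gives $t_{d,k,q}\leq k(q-1)$. De Longueville and \v{Z}ivaljevi\'c \cite{LoZi08} proved that the number of cuts in each direction may even be prescribed (see \cite{KaRoSo} for nested cuts). For $k$ arbitrary measures on a cube the number $k(q-1)$ cannot be lowered in any dimension.

The problem of determining $t_{d,k,q}$ was posed by Laso\'n \cite{LaThesis,La15}. The study of $u_{d,k,q}$ was started by Alon, Grytczuk, Laso\'n and Micha\l ek \cite{AlGrLaMi09} for the line, and continued by Grytczuk and Lubawski \cite{GrLu12} in higher dimensions. The best lower bounds for general $q$ that we know of are the following.

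\begin{theorem}[Laso\'n, \cite{LaThesis,La15}]\label{Lason}
For $q\geq2$ we have $t_{d,k,q}\geq(k-1)(q-1)+1$ and $u_{d,k,q}\geq(k-1)(q-1)-d$. Moreover, $u_{1,k,q}\geq k(q-1)-2$.
\end{theorem}

This gives $t_{d,k,2}=k$, but in general it leaves a gap of about $q$ cuts, which is the cost of one whole color. The gap has a geometric source. Colors fill the cube, so the last color is shared fairly as soon as the other colors and the volume are. Laso\'n observed that the $q-1$ equations expressing equality of volumes can be dependent, his example being a square cut into four rectangles. We show that this dependence can be exploited for every coloring, and we determine how much it saves.

\begin{theorem}\label{Main}
Let $d\geq2$, $k\geq1$ and $q\geq2$.
\begin{enumerate}
\item If $q=q_1\cdots q_d$ for positive integers $q_i$ which differ by at most one, then
$$t_{d,k,q}=(k-1)(q-1)+\sum_{i=1}^d(q_i-1).$$
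In particular, $t_{d,k,q}=(k-1)(q-1)+d(m-1)$ for $q=m^d$.
\item For every $q$,
$$d(q^{1/d}-1)\leq t_{d,k,q}-(k-1)(q-1)\leq dq^{1/d}+k+o(q^{1/d}),$$
where the last term depends only on $d$ and $q$, and $q\to\infty$ with $d$ fixed. The difference is also at most $(d-1)^2\lceil q^{1/(d-1)}\rceil$ for all $k$.
\item If $d>2\log_2q$, then $t_{d,k,q}=(k-1)(q-1)+t_{d,1,q}$.
\end{enumerate}
\end{theorem}

For instance, four thieves can always share a $k$-colored square using $3k-1$ cuts, and sometimes need that many. Our second result shows that the term of order $q^{1/d}$ persists when the thieves may choose the necklace.

\begin{theorem}\label{Obstacle}
Let $d,t\geq1$ and $k,q\geq2$. If
$$t<(k-1)(q-1)+q^{1/d}-d-2,$$
then $\R^d$ has a $k$-coloring in which no necklace admits a fair $q$-splitting of size at most $t$. Consequently, for fixed $d\geq2$ and $k$,
$$u_{d,k,q}=(k-1)(q-1)+\Theta(q^{1/d}).$$
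\end{theorem}

Theorem \ref{Obstacle} contains both bounds on $u_{d,k,q}$ from Theorem \ref{Lason}. Together with Theorem \ref{Main} it gives the exact number of colors needed to avoid splittable necklaces, for most $t$, when $q$ is a large $d$-th power (Corollary \ref{Colors}).

Section \ref{SecParallel} contains the topological tool, and Section \ref{SecGiven} the proof of Theorem \ref{Main}. In Section \ref{SecRank} we bound the rank of the volume equations, and in Section \ref{SecSpace} we derive Theorem \ref{Obstacle}. Throughout, $[q]=\{1,\dots,q\}$.

We do not obtain the exact value of $t_{d,k,q}$ for all parameters; what remains is listed in Section \ref{SecRemarks}. Our results concern only the necklace part of the thesis \cite{LaThesis}. They make no progress on its best known problem, the conjecture of White, whose symmetric exchange form was disproved by Larson \cite{Lar26}.

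\section{Parallel Necklaces}\label{SecParallel}

Lay $q$ one-dimensional necklaces side by side and cut all of them at the same places. Between two consecutive cuts there are $q$ pieces, and we require that each thief takes exactly one of them. Then all thieves get the same total length, wherever the cuts are. We show that this requirement costs no additional cuts.

We need the following result of Borsuk-Ulam type.

\begin{theorem}[B\'ar\'any, Shlosman, Sz\H{u}cs, \cite{BaShSz81}; Dold, \cite{Do83}]\label{Dold}
Let $p$ be a prime and $N\geq1$. Let $\Delta$ be an $(N-1)$-connected finite simplicial complex with a free $\Z_p$-action, and let $V$ be an $N$-dimensional real representation of $\Z_p$ without nonzero fixed vectors. Then every continuous equivariant map $\Delta\to V$ has a zero.
\end{theorem}

\begin{lemma}[Parallel Necklaces]\label{Parallel}
Let $\nu_1,\dots,\nu_n$ be finite continuous measures on $[0,1]\times[q]$. There is a step function $x\mapsto\sigma_x$ from $[0,1]$ to permutations of $[q]$, with at most $n(q-1)$ jumps, such that each $\nu_j$ takes the same value on all the sets
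$$A_l=\{(x,\sigma_x(l)):x\in[0,1]\},\qquad l\in[q].$$
\end{lemma}

If all measures live on one copy of $[0,1]$, this is Theorem \ref{Alon}. The proof follows the standard proof of that theorem (see \cite{Al87,Ma03}), with labels of intervals acting as cyclic shifts.

\begin{proof}
The cases $n=0$ and $q=1$ are trivial.

Suppose that $q=p$ is a prime, and identify $[p]$ with $\Z_p$. Put $N=n(p-1)$, and let $\Delta$ be the join of $N+1$ copies of the discrete space $\Z_p$. It is $(N-1)$-connected, and the diagonal action of $\Z_p$ on it is free.

A point $x_0g_0\oplus\dots\oplus x_Ng_N$ of $\Delta$ divides $[0,1]$ into consecutive intervals $J_0,\dots,J_N$ of lengths $x_0,\dots,x_N$. Put $A_l=\bigcup_iJ_i\times\{l+g_i\}$ and
$$F_{j,l}=\nu_j(A_l)-\tfrac1p\,\nu_j([0,1]\times\Z_p).$$
The measures have no atoms, so $F$ is well defined and continuous on $\Delta$. Its values lie in the space $V$ of $n\times p$ matrices with zero row sums, and $\dim V=N$. Adding $1$ to all $g_i$ replaces $A_l$ by $A_{l+1}$. Thus $F$ is equivariant for the cyclic shift of columns, which fixes no nonzero element of $V$. By Theorem \ref{Dold} the map $F$ has a zero, and this zero is the required division.

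Suppose now that $q=ab$ with $a,b>1$, and that the lemma holds for $a$ and $b$. Identify $[q]$ with $[a]\times[b]$. Apply the lemma to the images of the measures under the projection onto $[0,1]\times[a]$. We get a step function $\alpha_x$ with at most $n(a-1)$ jumps.

For $u\in[a]$ the map $(x,v)\mapsto(x,\alpha_x(u),v)$ is a bijection from $[0,1]\times[b]$ onto a set which carries $1/a$ of each $\nu_j$. Pull the measures back along this map and apply the lemma again. We get a step function $\beta^u_x$ with at most $n(b-1)$ jumps. Then
$$\sigma_x(u,v)=(\alpha_x(u),\beta^u_x(v))$$
is a permutation of $[a]\times[b]$ for every $x$, and each of the sets $A_{(u,v)}$ carries $1/q$ of each measure. The number of jumps is at most $n(a-1)+an(b-1)=n(q-1)$.
\end{proof}

\section{Splitting a Given Necklace}\label{SecGiven}

Write $s_d(q)=t_{d,1,q}$ for the least number of cuts needed to divide $[0,1]^d$ into $q$ parts of equal volume. Cuts perpendicular to the first axis will be called \emph{vertical}. We begin with the upper bound. It is stated for a union of slabs, since we will need this later.

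\begin{proposition}\label{Upper}
Let $d\geq2$ and $q=ab$. Suppose that $[0,1]^d$ is $k$-colored and that $X\subset[0,1]$ is a finite union of intervals. Then $X\times[0,1]^{d-1}$ can be split fairly into $q$ parts using the vertical cuts through the endpoints of $X$ and at most
$$(k-1)(q-1)+(a-1)+s_{d-1}(b)$$
further cuts.
\end{proposition}

\begin{proof}
Let $C_1,\dots,C_k$ be the colors. Project their parts lying over $X$ onto the first axis and apply Theorem \ref{Alon}. With at most $k(a-1)$ vertical cuts we get a partition $X=X_1\cup\dots\cup X_a$ such that the sets $X_u\times[0,1]^{d-1}$ contain equal amounts of every color.

Next use $s_{d-1}(b)$ cuts to divide $[0,1]^{d-1}$ into sets $G_1,\dots,G_b$ of volume $1/b$, each of them a union of cells. Extend these cuts along the first axis. The same cuts will serve all the sets $X_u$.

Fix $u\in[a]$. For $j=1,\dots,k-1$ define a continuous measure on $[0,1]\times[b]$ by
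$$\nu_j(Y\times\{v\})=\vol\bigl(C_j\cap((Y\cap X_u)\times G_v)\bigr).$$
Lemma \ref{Parallel} gives a step function $\sigma_x$ with at most $(k-1)(b-1)$ jumps. Make vertical cuts at the jumps, and put
$$P_{u,v}=\{(x,y):x\in X_u,\ y\in G_{\sigma_x(v)}\},\qquad v\in[b].$$
These sets are unions of cells, and they partition $X_u\times[0,1]^{d-1}$. They contain equal amounts of the colors $C_1,\dots,C_{k-1}$. Every vertical section of $P_{u,v}$ over a point of $X_u$ has volume $1/b$, so by Fubini's theorem the sets $P_{u,1},\dots,P_{u,b}$ have equal volumes. Hence they also contain equal amounts of $C_k$.

Thus the $ab$ sets $P_{u,v}$ form a fair splitting. The number of vertical cuts we made is at most
$$k(a-1)+a(k-1)(b-1)=(k-1)(q-1)+(a-1).\qedhere$$
\end{proof}

For the lower bound we take the familiar example of measures on a diagonal and move it into a corner of the cube. The cuts spent on it are then useless for dividing the volume.

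\begin{proposition}\label{Lower}
For all $d,k\geq1$ and $q\geq2$ we have
$$t_{d,k,q}\geq(k-1)(q-1)+s_d(q).$$
\end{proposition}

\begin{proof}
Fix $0<\varepsilon<1$. For $j=1,\dots,k-1$ let $Q_j=[(j-1)\varepsilon/k,\,j\varepsilon/k]^d$. Divide the main diagonal of $Q_j$ into $q^2$ equal segments. Give color $j$ to the $q^2$ small cubes which have these segments as diagonals. The rest of $[0,1]^d$ gets color $k$.

Say that a cut \emph{crosses} a cube if it meets its interior. A cut crosses at most one $Q_j$ and at most one small cube.

Consider a fair $q$-splitting of size at most $t_{d,k,q}$. We claim that at least $q-1$ cuts cross each $Q_j$. Otherwise the diagonal of $Q_j$ is divided into at most $q-1$ segments, each lying in one cell. An uncrossed small cube lies in the same cell as its center. So some part contains no piece of an uncrossed small cube of color $j$. This part has at most $(q-2)/q^2<1/q$ of color $j$, a contradiction.

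We have found $(k-1)(q-1)$ cuts which do not cross $[\varepsilon,1]^d$. Hence this cube is divided by at most $c=t_{d,k,q}-(k-1)(q-1)$ cuts. Every part of the splitting has volume $1/q$, so its intersection with $[\varepsilon,1]^d$ has volume between $1/q-d\varepsilon$ and $1/q$.

Let $\varepsilon\to0$. Along a subsequence, the numbers of cuts of $[\varepsilon,1]^d$ in each direction and the distribution of its cells are constant, and the positions of these cuts converge. The limit is a division of $[0,1]^d$ by at most $c$ cuts into $q$ parts of volume $1/q$. Therefore $c\geq s_d(q)$.
\end{proof}

It remains to estimate $s_d(q)$. This is a problem of simulating a fair $q$-sided die by $d$ independent loaded dice, and constructions like the one in (4) below are familiar in that setting (cf. \cite{Fe93}).

\begin{lemma}\label{One}
For all $d,q\geq1$ the following hold:
\begin{enumerate}
\item if $q=q_1\cdots q_d$, then $s_d(q)\leq\sum_i(q_i-1)$, with equality when the $q_i$ differ by at most one,
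\item $s_d(q)\geq d(q^{1/d}-1)$,
\item $s_d(q)\leq d^2\lceil q^{1/d}\rceil$,
\item if $d\geq2\log_2q$, then $s_d(q)\leq2\log_2q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequality in (1) is given by a regular grid. A division with $c_i$ cuts in direction $i$ has $\prod_i(c_i+1)$ cells, and we need at least $q$ cells. So (2) follows from the inequality of arithmetic and geometric means. The largest product of $d$ positive integers with a given sum is attained when they differ by at most one, and it grows strictly with the sum. This gives the equality in (1).

We prove (3) by induction on $d$, starting from $s_1(q)=q-1$. Put $m=\lceil q^{1/d}\rceil$ and write $q=am^{d-1}+\rho$, where $0\leq\rho<m^{d-1}$ and $a\leq m$. With at most $m$ vertical cuts form $a$ slabs of volume $m^{d-1}/q$ and one slab of volume $\rho/q$. A regular grid of $(d-1)(m-1)$ cuts divides each of the first $a$ slabs into $m^{d-1}$ equal parts. If $\rho>0$, the last slab is divided into $\rho$ equal parts by $s_{d-1}(\rho)\leq(d-1)^2m$ cuts. In total we used at most $dm+(d-1)^2m\leq d^2m$ cuts.

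For (4), observe that one cut in an unused direction turns a division into $n$ equal parts into a division into $2n$, or into $n+1$, equal parts. By the binary expansion of $q$, at most $2\log_2q$ such steps lead from $1$ to $q$.
\end{proof}

When $q$ has no convenient factorization, we first divide the thieves into two groups of unequal size. For this we use the following theorem.

\begin{theorem}[Stromquist, Woodall, \cite{StWo85}]\label{SW}
For any $k$ continuous probability measures on $[0,1]$ and any $\alpha\in[0,1]$ there is a union of at most $k$ intervals on which each of the measures equals $\alpha$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Main}]
Propositions \ref{Upper} and \ref{Lower} give, for every divisor $a$ of $q$,
\begin{equation}
s_d(q)\leq t_{d,k,q}-(k-1)(q-1)\leq(a-1)+s_{d-1}(q/a).\tag{$\clubsuit$}
\end{equation}

For (1) take $a=q_1$. By Lemma \ref{One}(1) the left side of $(\clubsuit)$ equals $\sum_i(q_i-1)$, and the right side is at most this number.

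For (3) take $a=1$. By Lemma \ref{One}(4) we have $s_d(q)<d$. So an optimal division does not use one of the directions, and $s_{d-1}(q)=s_d(q)$.

In (2), the lower bound and the last assertion follow from $(\clubsuit)$ with $a=1$ and Lemma \ref{One}(2),(3). It remains to prove the upper bound. Since $t_{d,k,q}\leq(k-1)(q-1)+q-1$, we may assume that $q$ is large in terms of $d$. Put
$$m=\lceil q^{1/d}\rceil,\quad n=\lfloor q/m^{d-2}\rfloor,\quad z=\lceil\sqrt n\,\rceil,\quad e=\lceil\sqrt{z^2-n}\,\rceil.$$
Then $z\leq m$ and $e\leq\sqrt{2z}+1$. As $q$ is large, so is $z$, and $e<z$. Moreover $0\leq n-(z^2-e^2)\leq2e$. Therefore
$$q=q'+\rho,\quad\text{where}\quad q'=(z+e)(z-e)m^{d-2}\quad\text{and}\quad0\leq\rho<(2e+1)m^{d-2}.$$

Take $a=z+e$ and $b=(z-e)m^{d-2}$. By Lemma \ref{One}(1),
$$(a-1)+s_{d-1}(b)\leq2(z-1)+(d-2)(m-1)\leq d(m-1)<dq^{1/d}.$$
If $\rho=0$, we are done by $(\clubsuit)$.

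Otherwise apply Theorem \ref{SW} to the normalized projections of the colors of positive measure. With at most $2k$ vertical cuts we get a set $X\times[0,1]^{d-1}$ containing exactly $q'/q$ of every color. Use Proposition \ref{Upper} twice: to split this set into $q'=ab$ parts, and to split its complement into $\rho=1\cdot\rho$ parts. The result is a fair $q$-splitting of size at most
\begin{multline*}
2k+(k-1)(q'-1)+dq^{1/d}+(k-1)(\rho-1)+s_{d-1}(\rho)\\
=(k-1)(q-1)+dq^{1/d}+k+1+s_{d-1}(\rho).
\end{multline*}
Finally, $\rho=O(m^{d-3/2})$. So Lemma \ref{One}(3) gives $s_{d-1}(\rho)=O(m^{1-1/(2d-2)})=o(q^{1/d})$.
\end{proof}

\section{The Rank of the Volume Equations}\label{SecRank}

The coloring from Proposition \ref{Lower} is tailored to one particular cube. To handle all cubes at once we follow \cite{LaThesis,La15} and count degrees of freedom by rank in an algebraic matroid, that is, by transcendence degree. There it is shown that equality of volumes removes at least one degree of freedom, and $q-1$ of them if $d=1$. We prove that it removes at least $q^{1/d}-1$, however many cuts there are.

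Consider a division of $[0,1]^d$ by $t$ distinct cuts meeting the interior of the cube. Let $w$ be the collection of widths of all its slabs, in all directions. The widths in each direction sum to $1$, so for every field $\K\subset\R$ the \emph{defect}
$$\delta_{\K}(w)=t-\trdeg_{\K}\K(w)$$
is nonnegative.

\begin{proposition}\label{Rank}
If the cells of the division can be distributed into $q$ parts of equal volume, then $\delta_{\Q}(w)\geq q^{1/d}-1$.
\end{proposition}

For the induction we let a bounded number of thieves share a cell. The proposition is the case $\K=\Q$, $s=1$ of the next lemma.

\begin{lemma}\label{Shared}
Let $\K\subset\R$ be a field. Suppose that to every cell $z$ and every $l\in[q]$ there is assigned a nonnegative number $\omega_{z,l}\in\K$, such that:
\begin{enumerate}
\item for each $z$ the numbers $\omega_{z,l}$ sum to $1$, and at most $s$ of them are nonzero,
\item for each $l$ we have $\sum_z\omega_{z,l}\vol(z)=1/q$.
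\end{enumerate}
Then $q\leq s\,(\delta_{\K}(w)+1)^d$.
\end{lemma}

\begin{proof}
We use induction on $d$. For $d=0$ there is a single cell, of volume $1$. All its weights equal $1/q$, so $q\leq s$.

Let $d\geq1$ and $\delta=\delta_{\K}(w)$. Write $w=(a,w')$, where $a=(a_0,\dots,a_{t_1})$ are the widths in the first direction. The remaining widths $w'$ describe a division of $[0,1]^{d-1}$. Cells of the original division are pairs $(i,z')$, where $z'$ is a cell of the latter one. Put $\Le=\K(w')$ and
$$P_{l,i}=\sum_{z'}\omega_{(i,z'),l}\vol(z')\in\Le.$$
The columns of the matrix $P$ sum to $1$. Condition (2) says that $a$ solves the linear system
\begin{equation}
Px=(1/q,\dots,1/q)^T.\tag{$\spadesuit$}
\end{equation}

Let $c+1$ be the rank of $P$. The solutions of $(\spadesuit)$ form an affine space of dimension $t_1-c$ defined over $\Le$. Hence $\trdeg_{\Le}\Le(a)\leq t_1-c$, and by additivity of transcendence degree
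\begin{equation}
\delta\geq\delta_{\K}(w')+c.\tag{$\heartsuit$}
\end{equation}

The system $(\spadesuit)$ has a nonnegative solution. By Carath\'eodory's theorem for cones it has a nonnegative solution $a^*$ supported on linearly independent columns of $P$. So $a^*$ has at most $c+1$ nonzero entries, and by Cramer's rule they lie in $\Le$. They sum to $1$, because the columns of $P$ do. Thus the field $\K'=\K(a^*)$ satisfies $\K\subset\K'\subset\Le$ and $\trdeg_{\K}\K'\leq c$. Together with $(\heartsuit)$ this gives
$$\delta_{\K'}(w')=\delta_{\K}(w')+\trdeg_{\K}\K'\leq\delta.$$

Now define weights on the cells of $[0,1]^{d-1}$ by
$$\omega'_{z',l}=\sum_ia^*_i\,\omega_{(i,z'),l}\in\K'.$$
They satisfy (1) with $s(c+1)$ in place of $s$. They satisfy (2), since $a^*$ solves $(\spadesuit)$. By the inductive assumption $q\leq s(c+1)(\delta+1)^{d-1}$. Finally, $c\leq\delta$ by $(\heartsuit)$.
\end{proof}

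\section{Obstacles in the Whole Space}\label{SecSpace}

The framework of this section is the Baire category argument of \cite{AlGrLaMi09}, in the algebraic form given to it in \cite{LaThesis,La15}. The new ingredient is Proposition \ref{Rank}.

Let $\mathcal{M}$ be the set of $k$-colorings of $\R^d$, considered up to sets of measure zero, with the metric
$$\varrho(f,g)=\sum_{n\geq1}2^{-n}(2n)^{-d}\vol\{x\in[-n,n]^d:f(x)\neq g(x)\}.$$
Let $\mathcal{B}_n\subset\mathcal{M}$ consist of the colorings for which some necklace inside $[-n,n]^d$ has a fair $q$-splitting of size at most $t$, in which all edges of all cells have length at least $1/n$. A coloring outside $\bigcup_n\mathcal{B}_n$ has no necklace with a fair $q$-splitting of size at most $t$.

\begin{lemma}[Laso\'n, {\cite[Sections 2 and 3]{La15}}]\label{Setting}
The space $\mathcal{M}$ is complete, and every $\mathcal{B}_n$ is closed. For each $n$, the colorings which are constant on the cubes of some subdivision of $[-n,n]^d$ into equal cubes are dense in $\mathcal{M}$.
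\end{lemma}

\begin{proof}[Proof of Theorem \ref{Obstacle}]
By Lemma \ref{Setting} and Baire's theorem it suffices to show that no $\mathcal{B}_n$ contains a non-empty open set. Suppose that $\mathcal{B}_n$ contains such a set $U$. Choose $g\in U$ which is constant on the cubes of a subdivision of $[-n,n]^d$ into equal cubes. We call them \emph{blocks}. After refining the subdivision we may assume that their edges are shorter than $1/(2n)$.

In each block $Q$ choose a small cube with rational vertices and recolor it with color $k$. Inside this cube place disjoint axis-aligned cubes of colors $1,\dots,k-1$. Let each of them have one rational vertex, and let the cube of color $j$ have edge length $x_{Q,j}$. Choose all the numbers $x_{Q,j}$ algebraically independent over $\Q$. If the modified cubes are small enough, the new coloring $h$ still belongs to $U$.

So for $h$ there is a necklace $A$ with a fair $q$-splitting as in the definition of $\mathcal{B}_n$. Let $T$ be the set of coordinates of the vertices of its cells. The field $\Q(T)$ is generated by the $d$ coordinates of one vertex of $A$, the edge length of $A$, and the widths of the slabs divided by this length. The parts of a fair splitting have equal volumes. So Proposition \ref{Rank} gives
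\begin{equation}
\trdeg_{\Q}\Q(T)\leq(d+1)+t-(q^{1/d}-1).\tag{$\diamondsuit$}
\end{equation}

Every cell contains a whole block. For each $l\in[q]$ fix a block $Q_l$ contained in part $l$. Let $\K$ be the field generated by the numbers $x_{Q,j}$ with $Q\notin\{Q_2,\dots,Q_q\}$.

Fix $j\leq k-1$. Outside $Q_2,\dots,Q_q$, the points of color $j$ in a given part form a finite union of boxes with coordinates in $\K(T)$. For $l\geq2$ the amount of color $j$ in $Q_l$ is $x_{Q_l,j}^d$ plus a rational number. Hence the amount of color $j$ in part $1$ lies in $\K(T)$, while in part $l\geq2$ it equals $x_{Q_l,j}^d$ plus an element of $\K(T)$. These amounts are equal, so $x_{Q_l,j}^d\in\K(T)$.

We have found $(k-1)(q-1)$ elements of $\K(T)$ which are algebraically independent over $\K$. By $(\diamondsuit)$,
$$(k-1)(q-1)\leq\trdeg_{\K}\K(T)\leq\trdeg_{\Q}\Q(T)\leq t+d+2-q^{1/d}.$$
This contradicts the assumption on $t$.

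The last assertion of the theorem follows from the first one, the inequality $u_{d,k,q}\leq t_{d,k,q}$, and Theorem \ref{Main}(2).
\end{proof}

Let $\kappa_{d,q}(t)$ be the least number of colors in a coloring of $\R^d$ in which no necklace has a fair $q$-splitting of size at most $t$. For $d\geq2$, Theorems \ref{Alon} and \ref{Lason} always leave at least two possible values of this number. We can now decide between them for all but at most $dq^{1/d}$ residues of $t$ modulo $q-1$, when $q$ is a large $d$-th power.

\begin{corollary}\label{Colors}
Let $d\geq2$ and $q=m^d$ with $m\geq d+2$. Write $t=h(q-1)+\rho$, where $h\geq1$ and $0\leq\rho<q-1$. Then $\kappa_{d,q}(t)\in\{h+1,h+2\}$, and
$$\kappa_{d,q}(t)=\begin{cases}h+1&\text{if }\rho<m-d-2,\\ h+2&\text{if }\rho\geq d(m-1).\end{cases}$$
\end{corollary}

\begin{proof}
By Theorem \ref{Alon}, $h$ colors are not enough. By Theorem \ref{Obstacle}, $h+2$ colors are enough, and so are $h+1$ colors if $\rho<m-d-2$. If $\rho\geq d(m-1)$, then $t\geq t_{d,h+1,q}$ by Theorem \ref{Main}(1). In this case $h+1$ colors are not enough.
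\end{proof}

\section{Remarks}\label{SecRemarks}

The proof of Proposition \ref{Upper} uses only that the colors add up to a product measure. So the same upper bound holds for $k-1$ arbitrary finite absolutely continuous measures on the cube together with one absolutely continuous product measure. In this sense a single product measure costs about $dq^{1/d}$ cuts instead of $q-1$.

In the cases (1) and (3) of Theorem \ref{Main} the bound of Proposition \ref{Lower} is attained. For other $q$ our upper bound has the additional term $k$, which comes from Theorem \ref{SW}. It matters most in the plane, for prime $q$ and $k\geq q$, where our bounds give no saving over $k(q-1)$.

\begin{question}
Is $t_{d,k,q}=(k-1)(q-1)+t_{d,1,q}$ for all $d,k,q$? In particular, is $t_{2,k,5}$ equal to $4k-1$ or to $4k$ for large $k$?
\end{question}

For $q=m^d$ the regular grid has defect $d(m-1)$. So Proposition \ref{Rank} is optimal up to the factor $d$.

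\begin{question}
Does every division of $[0,1]^d$ into $q$ parts of equal volume have defect at least $d(q^{1/d}-1)$ over $\Q$?
\end{question}

A positive answer would give $t_{d,k,q}-u_{d,k,q}\leq d+1$ whenever $q$ is a $d$-th power.

\end{document}
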